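# Full abstraction for the classical modal translations of the λμ-calculus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beffara derived from linear logic an infinite family of translations of the λμ-calculus into a π-calculus, and proved that they implement call-by-name or call-by-value. For every classical translation in the family, we determine exactly which terms have equivalent translations. Terms may be open, untyped or divergent, and process contexts are unrestricted. The family induces exactly five equivalences. We also show that adding finite forwarders to any of its call-by-value members gives full abstraction for eager normal-form bisimilarity with control.

## 1. Previous results and what is new

Beffara [1] translates the λμ-terms
$$M::=x\mid\lambda x.M\mid MN\mid\mu\alpha[\beta]M$$
into a π-calculus with explicit fusions. The translation $[\![M]\!]u$ depends on two words $\gamma,\delta$ over $\{\uparrow,\downarrow,?,!\}$. For classical logic he requires that $\gamma$ begin with $!$, that $\delta$ begin with $?$, and that one be a suffix of the other. We call these pairs *classical*. Such a pair is *left-handed* if $\gamma=\delta'\delta$ and *right-handed* if $\delta=\gamma'\gamma$.

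His main operational theorems say that left-handed translations implement call-by-name and right-handed ones call-by-value. They describe a term running in isolation. The stronger question, going back to Milner [2], is *full abstraction*: exactly when are two translated terms equivalent processes?

The best related results that I know are these.

- Milner's call-by-name encoding of the pure λ-calculus induces Lévy–Longo tree equality (Sangiorgi; see [3]). Sakayori and Sangiorgi [4] obtain three tree equalities from a parametric encoding into the internal π-calculus.
- Honda, Yoshida and Berger [5] prove full abstraction for the pair $(!,?!)$, with typed terms and typed contexts.
- Van Bakel and Vigliotti [6] prove full abstraction for a different encoding of call-by-name λμ.
- For pure call-by-value, Durier, Hirschkoff and Sangiorgi [7] obtain η-eager normal-form bisimilarity in the internal and the asynchronous local π-calculi. They show that this characterisation fails for Milner's encodings in the full calculus.
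- Biernacka et al. [8] obtain fully abstract encodings of λ and of call-by-name λμ into HOcore, by encoding machines that internalise the chosen equivalence.

To my knowledge, the equivalence induced under unrestricted contexts was not known for any classical pair. Below, $\simeq$ is weak reduction-closed barbed equivalence. The command $[M]u$ is the initial state of a sequential call-by-name or call-by-value heap machine. The relation $\approx$, *sharing bisimilarity*, is a normal-form bisimilarity for this machine (§3). It involves no process contexts and examines each closure body once, on fresh arguments.

**Theorem 1 (full abstraction).** For every classical pair, all λμ-terms $M,N$ and fresh $u$, the following are equivalent:

- (a) $[\![M]\!]u\simeq[\![N]\!]u$;
- (b) $C[[\![M]\!]u]\simeq C[[\![N]\!]u]$ for every process context $C$;
- (c) $[M]u\approx[N]u$.

**Theorem 2 (classification).** Two classical pairs induce the same equivalence on λμ-terms if and only if they lie in the same row of this table.

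| Class | Condition | Example $(\gamma,\delta)$ |
|---|---|---|
| N1 | left-handed, $\delta={?}$ | $(!?,\ ?)$ |
| N2 | left-handed, $\delta\ne{?}$, no $!$ in $\delta$ | $(!?{\downarrow},\ ?{\downarrow})$ |
| N3 | left-handed, $!$ occurs in $\delta$ | $(!?!,\ ?!)$ |
| V1 | right-handed, no $!$ in $\gamma'$ | $(!,\ ?!)$ |
| V2 | right-handed, $!$ occurs in $\gamma'$ | $(!,\ ?!!)$ |

**Theorem 3 (eager trees with control).** For every right-handed classical pair, the translation with forwarders of §7 equates $M$ and $N$ if and only if they are eager normal-form bisimilar, without η.

For the pair $(!,?!)$, Theorems 1 and 3 also hold in the ordinary unsorted polyadic π-calculus (§8). The intuitionistic pairs of [1] are not treated here. No typing result is used.

Several ideas come from earlier work. The machine is a variant of Thielecke's CPS calculus [9]. Sangiorgi noticed that free outputs make sharing observable (see [7]). Matching generated names, and separating leaked names from private ones, are ideas from the ν-calculus [10, 11]. The game in §5 follows operational game semantics [12], and the use of success barbs to test its moves is standard. The main new step is the sealing lemma, Lemma 7.

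## 2. Processes

The calculus of [1], a form of the explicit fusion calculus [13], is
$$p::=1\ \big|\ x{=}y\ \big|\ (p\mid q)\ \big|\ \nu x\,p\ \big|\ \pi.p\ \big|\ !\pi.p,\qquad \pi::=a(\vec x)\ \big|\ \bar a(\vec x).$$
Both prefixes bind $\vec x$. As in [1], we use $\nu x(x{=}y\mid p)\equiv p[y/x]$, for $x\neq y$, as a structural law.

A *guard* is a process $\pi.p$ or $!\pi.p$. Up to $\equiv$, every process is a restricted product of equators $x{=}y$ and guards. A reduction selects two guards of opposite polarity and equal arity whose subjects are equal modulo these equators. It identifies and restricts their parameters, releases their bodies, and deletes whichever of the two guards is not replicated. Write $\Rightarrow$ for zero or more reductions. A process has *barb* $\omega$ if it has an output guard whose subject equals the free name $\omega$ modulo the equators.

A *static context* has the form $\nu\vec n(-\mid r)$. The equivalence $\simeq$ is the largest symmetric relation closed under static contexts such that, whenever $p\simeq q$:

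- if $p$ has a barb, then $q\Rightarrow q'$ for some $q'$ with that barb;
- if $p\to p'$, then $q\Rightarrow q'$ with $p'\simeq q'$.

Its strong version $\doteq$ matches barbs immediately and reductions one for one. Bisimulation up to $\doteq$ is sound for $\simeq$, and we work up to $\doteq$ throughout.

For a nonempty word $\rho$, the *protocol* $\rho a(\vec x).p$ is defined as follows. The letters $\downarrow$ and $!$ give $a(\vec x).p$ and $!a(\vec x).p$. Both $\uparrow$ and $?$ give $\bar a(\vec x).p$. For longer words,
$$(\rho_1\rho_2)a(\vec x).p=\rho_1a(v).\rho_2v(\vec x).p\qquad(v\text{ fresh}).$$
The dual word $\bar\rho$ exchanges $!$ with $?$ and $\downarrow$ with $\uparrow$.

**Lemma 1.** Let $I$ be a product of replicated inputs whose subjects lie in $Z$.

1. $\nu Z\,I\doteq1$.
2. If $\rho$ contains no $!$, $a\notin Z$, and $\vec x$ is fresh for $I$ and $Z$, then $\nu Z(I\mid\rho a(\vec x).p)\doteq\rho a(\vec x).\nu Z(I\mid p)$.
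3. A *private protocol* $\nu v(\rho v(\vec x).p\mid\bar\rho v(\vec x).q)$, with $v$ not free in $p,q$, reduces deterministically to $\nu\vec x(p\mid q)$. Until then it has no barb and cannot interact with its context. It is $\simeq$-equivalent to its result.
4. If $p\Rightarrow p'\simeq q$ and $q\Rightarrow q'\simeq p$, then $p\simeq q$.

*Proof.* In (1) and (2), no static context can address or fuse a name of $Z$, so the guards of $I$ cannot fire. In (2), the only other guard on each side is the first prefix of $\rho$. Firing it gives a shorter instance of (2), or congruent processes.

In (3), the only possible reduction consumes the first letters. A leftover replicated input is removed by (1). Relating each stage to the final result, in every static context, gives a bisimulation.

For (4), add to $\simeq$ all pairs $(C[p],C[q])$ with $C$ static, and their converses. A challenge from $C[p]$ is answered by first reducing $C[q]$ to $C[q']\simeq C[p]$, and symmetrically. ∎

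## 3. The machine and sharing bisimilarity

### Commands

Commands $c$, offers $d$ and heaps $H$ are given by
$$c::=H;a*d,\qquad d::=(\vec x)c\ \big|\ H;\langle\vec b\rangle,\qquad H::=a_1{:=}d_1;\dots;a_n{:=}d_n\quad(n\ge0).$$
The two kinds of offer are *code* and *data*. A *cell* $a{:=}d$ binds $a$ in everything after it. We call $a*d$ a *use* of $a$. We put $H;(\vec x)c=(\vec x)(H;c)$ with $\vec x$ fresh, so that $H;d$ is an offer for every offer $d$.

Names are sorted, with infinitely many names of each sort. The sort of $a$ specifies a word $w_a$ beginning with $!$, a nonempty list of parameter sorts, and whether cells named $a$ hold code or data. Uses of $a$ carry the opposite kind of offer. Commands respect sorts, but process contexts need not.

Over a global heap $D$, the machine has one deterministic rule:
$$H;a*d\ \to_D\ H;K;c[\vec b/\vec x]\qquad\text{if }\{d,(DH)(a)\}=\{(\vec x)c,\ K;\langle\vec b\rangle\}.$$
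The names of $K$ are chosen fresh. The *subject* of this step is $a$.

Writing $\nu H$ for restriction of $\operatorname{dom}H$, we compile to processes by
$$\lceil H\rceil=\prod_{a:=d\,\in H}w_a\,a(\vec x).\lceil d\rceil_{\vec x},\qquad \lceil H;a*d\rceil=\nu H\big(\lceil H\rceil\mid\bar w_a\,a(\vec x).\lceil d\rceil_{\vec x}\big),$$
$$\lceil(\vec x)c\rceil_{\vec x}=\lceil c\rceil,\qquad \lceil K;\langle\vec b\rangle\rceil_{\vec x}=\nu K\big(\lceil K\rceil\mid\vec x{=}\vec b\big).$$

A *precursor* of $c$ is either $\lceil c\rceil$, or a process $\nu H(\lceil H\rceil\mid t)$ in which $t$ is a private protocol whose completion yields $\lceil c\rceil$. By Lemma 1(3), every precursor of $c$ reduces to $\lceil c\rceil$ and is equivalent to it.

**Lemma 2.** The process $\lceil D\rceil\mid\lceil c\rceil$ has a reduction exactly when $c\to_Dc_1$ for some $c_1$. The reduct is $\lceil D\rceil$ in parallel with a precursor of $c_1$.

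*Proof.* Cells compile to replicated inputs on distinct names, and there is no unguarded equator. The only output guard is the use in $c$, which can meet only the cell of the same name. What remains of their two protocols is private. It ends in $\nu\vec x(\lceil c_0\rceil\mid\lceil K;\langle\vec b\rangle\rceil_{\vec x})\equiv\lceil K;c_0[\vec b/\vec x]\rceil$, where $(\vec x)c_0$ and $K;\langle\vec b\rangle$ are the two offers. ∎

### The translations

We use two sorts, variables and continuations.

For a left-handed pair, variables have word $\delta'$ and hold code, while continuations have word $\bar\delta$ and hold data:
$$[x]u=x*\langle u\rangle,\qquad[\lambda x.M]u=u*(x,v)[M]v,$$
$$[MN]u=z{:=}(w)[N]w;\ v{:=}\langle z,u\rangle;\ [M]v.$$

For a right-handed pair, variables have word $\gamma$, continuations have word $\overline{\gamma'}$, and both hold code:
$$[x]u=u*\langle x\rangle,\qquad[\lambda x.M]u=u*\big(f{:=}(x,v)[M]v;\langle f\rangle\big),$$
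$$[MN]u=z{:=}(x)\big(v{:=}(f)f*\langle x,u\rangle;[M]v\big);\ [N]z.$$

In both cases $[\mu\alpha[\beta]M]u=([M]\beta)[u/\alpha]$.

Unfolding the compilation gives, clause by clause, the general translation of [1]:
$$\lceil[M]u\rceil\equiv[\![M]\!]u.$$
Lemma 2 is thus the operational correspondence of [1], stated for heap machines.

### Sharing bisimilarity

A sort with word $w$ has one of three *modes*. It is **instant** if $w={!}$, **repeatable** if $\bar w$ contains $!$, and **single** otherwise.

A *position* $(D,X;D',X')$ consists of two heaps with either two commands or two offers of the same kind. Names in both heap domains are *shared*. Names in exactly one domain are *hidden*, and must not occur on the other side. All free or shared names that are not hidden are *public*. A step is *private* if its subject is hidden or is bound in the command's own heap.

Fix a set $R$ of positions and a position with heaps $D,D'$. For heaps $H,H'$ whose domains are fresh for that position, write $H\bowtie H'$ if
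$$(DH,H(e);\ D'H',H'(e))\in R\qquad\text{for all }e\in\operatorname{dom}H\cap\operatorname{dom}H'.$$
Choosing the bound names of $H$ and $H'$ therefore amounts to choosing which of their cells are shared.

**Definition.** A symmetric set $R$ of positions is a *sharing bisimulation* if each $(D,X;D',X')\in R$ satisfies the relevant clause below.

1. **Code.** If $X=(\vec x)c$ and $X'=(\vec x)c'$ with $\vec x$ fresh, then $(D,c;D',c')\in R$.
2. **Data.** For some choice of bound names, $X=H;\langle\vec b\rangle$ and $X'=H';\langle\vec b\rangle$ with $H\bowtie H'$.
3. **Commands.** If $X$ reaches $H;a*d$ by private steps and $a$ is public, then $X'\to_{D'}^*H';a*d'$, by arbitrary steps, in such a way that:
   - if $a$ is single, $(D,(H;d);D',(H';d'))\in R$;
   - if $a$ is instant, the same holds, except that when $H';d'$ is code its body may first be replaced by a $\to_{D'}^*$-reduct;
   - if $a$ is repeatable, then for some choice of bound names, $H\bowtie H'$ and $(DH,d;D'H',d')\in R$.

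*Sharing bisimilarity* $\approx$ is the largest sharing bisimulation. It is invariant under sort-preserving permutations of names. We write $c\approx c'$ when both heaps are empty.

**Lemma 3.**

1. $\approx$ is preserved by a private step on either side.
2. Suppose that $X$ and $X'$ become equal after deleting some cells that the remainder does not mention, and that this remainder has only public free names. Then the position $(D,X;D',X')$ is in $\approx$.

*Proof.* For (1), determinism shows that a command and its private reduct reach exactly the same uses of public names. For (2), such positions form a sharing bisimulation: both sides take the same private steps, and we share exactly the undeleted cells. ∎

Sections 4 and 5 prove Theorem 1 for arbitrary commands and arbitrary sorts.

## 4. Sharing bisimilarity implies process equivalence

**Proposition 4.** If $c\approx c'$, then $C[\lceil c\rceil]\simeq C[\lceil c'\rceil]$ for every context $C$.

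*Proof.* Consider two global heaps $G,G'$, with shared, hidden and public names defined as above. Call $X,X'$ *linked* if there are $D\subseteq G$ and $D'\subseteq G'$ such that $(D,X;D',X')$ is in $\approx$, and each name occurring in this position is hidden there exactly when it is hidden in $G,G'$. Linked pairs stay linked when $G,G'$ are extended by cells with fresh names.

Relate
$$\nu\vec n\Big(\lceil G\rceil\mid\prod_ip_i\Big)\quad\text{to}\quad\nu\vec n\Big(\lceil G'\rceil\mid\prod_ip_i'\Big)$$
when $\vec n$ contains all hidden names, $G(e)$ and $G'(e)$ are linked for every shared $e$, and each pair $(p_i,p_i')$ is of one of three kinds:

- a *thread pair*: precursors of linked commands;
- a *pending pair*: $\rho v(\vec x).\lceil d\rceil_{\vec x}$ and $\rho v(\vec x).\lceil d'\rceil_{\vec x}$, with $v$ public and $d,d'$ linked;
- a *context pair*: $C_0[\lceil c_0\rceil]$ and $C_0[\lceil c_0'\rceil]$, where $c_0\approx c_0'$, the context has at most one hole, and no hidden name occurs free.

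This relation is symmetric, is closed under static contexts, and contains the required pair. We show that it is a bisimulation up to $\doteq$.

Split context pairs along top-level products and restrictions. An unguarded hole is a thread pair, so we may assume that each context pair is an equator or a pair of guards. A shared cell behaves as a replicated pending pair.

*Releasing offers.* If $d,d'$ are linked and $\vec x$ is fresh, the processes $\lceil d\rceil_{\vec x}$ and $\lceil d'\rceil_{\vec x}$ can be added to the two sides without leaving the relation. For code, they form a thread pair by clause 1. For data, use clause 2 with fresh bound names, move $H,H'$ into $G,G'$, and add the common equators $\vec x{=}\vec b$. The names $\vec b$ are public because they occur on both sides.

*Private reductions.* No unguarded equator contains a hidden name or a name local to a thread. A reduction on such a name therefore either advances a private protocol or begins a private step of one thread. The other side does nothing. The results are related by Lemmas 2 and 3(1).

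*Public reductions.* Every other reduction on the left involves two guards with public subjects, from distinct components. We first expose a counterpart of each on the right.

There is something to do only if the guard belongs to a thread $\lceil H;a*d\rceil$. Complete the precursor on the right and perform the steps to $H';a*d'$ given by clause 3. These steps are available because the cells of $D'$ are present and replicated.

- If $a$ is repeatable, move $H,H'$ into $G,G'$. The two uses form a pending pair.
- Otherwise, use Lemma 1(2) to move $H,H'$ under the protocols. This gives a pending pair for $H;d$ and $H';d'$, with one exception. In the instant case, the body on the right may need further steps. The protocol then has one letter, so the coming communication releases that body, and we perform the further steps immediately afterwards.

The two selected guards now have counterparts with the same subjects, polarities, arities and replication status. Both sides have the same equators, so the counterparts can communicate. To avoid a clash of sorts, give each guard its own fresh parameters and join the two lists by equators. This is structurally congruent to identifying them.

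Each released pair of bodies is a context pair, a pending pair with a shorter word, or a pair of compiled linked offers. The results are therefore related.

Finally, a barb comes from a guard with public subject. Exposing its counterpart as above gives the same barb on the right. ∎

## 5. Process equivalence implies sharing bisimilarity

A context discovers cells gradually, whereas sharing bisimilarity must decide at once which cells are shared. We first describe gradual discovery as a game, and then show that the decision can be made in advance.

### 5.1 The game

A *state* $(D,A,X)$ has a heap $D$, a set $A\subseteq\operatorname{dom}D$ of *revealed* cells, and a command, an offer, or the symbol $-$ ("idle"). The other cells of $D$ are *hidden*. Their names are bound and may be renamed. A name is *public* if it is revealed, or free and outside $\operatorname{dom}D$.

For each repeatable sort, factor $\bar w=\rho\,!\,\rho'$ with no $!$ in $\rho$. Add a sort of *handles* with word $!\rho'$. For a handle $r$,
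$$\bar w\,a(\vec x).\lceil d\rceil_{\vec x}\equiv\rho a(y).\lceil r{:=}d;\langle r\rangle\rceil_y.\tag{1}$$
Commands never mention handles.

There are four kinds of move.

- **open $e$** takes $(D,A,-)$ to $(D,A,D(e))$, for $e\in A$.
- **enter $\vec x$** takes $(D,A,(\vec x)c)$ to $(D,A,c)$, for fresh $\vec x$.
- **read $\vec b$** takes $(D,A,(K;\langle\vec b\rangle))$ to $(DK,\ A\cup(\vec b\cap\operatorname{dom}DK),\ -)$.
- **catch $a$** applies to $(D,A,c)$ when $c\to_D^*H;a*d$ with $a$ public. It replaces $c$ by $H;r{:=}d;\langle r\rangle$ if $a$ is repeatable, and by $H;d$ otherwise. If $a$ is instant and this offer is code, its body may be replaced by a $\to_D^*$-reduct.

A *play* is a finite sequence of moves. Let $\sim$ be labelled bisimilarity between states with the same set $A$. As usual, names newly introduced by a label are chosen fresh for both states. When a play reveals a cell, we may assume that the cell had its revealed name from the start.

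For a command state $S=(D,A,c)$, put
$$P(S)=\nu(\operatorname{dom}D\setminus A)(\lceil D\rceil\mid\lceil c\rceil).$$
For an idle state, omit $\lceil c\rceil$.

**Lemma 5.** Let $S,S'$ have the same revealed cells and be both idle or both command states. If $P(S)\simeq P(S')$, then $S\sim S'$.

*Proof.* An offer has only one move, up to fresh names. It therefore suffices to match each open or catch, together with the move after it, so that the resulting states again have equivalent processes.

Let $\rho^\circ$ be $\bar\rho$ with every $!$ replaced by $\downarrow$. For fresh $\omega,\vec n$, define
$$T(\rho,a)=\bar\omega().1\ \mid\ \rho^\circ a(\vec y).\big(\vec y{=}\vec n\mid\omega().1\big).$$
Call a reduct of $p\mid T$ *complete* if all prefixes of $T$ have fired. Incomplete reducts have barb $\omega$, and complete ones can never acquire it. Hence, if $p\simeq p'$, every complete reduct of $p\mid T$ is equivalent to a complete reduct of $p'\mid T$.

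We test open $e$ with $T(w_e,e)$. We test catch $a$ with $T(\bar w_a,a)$, or with $T(\rho,a)$ from (1) if $a$ is repeatable. There are no unguarded equators until the test's protocol ends. Its first prefix can therefore meet only the cell $e$, or respectively a use of $a$ reached by the command. Its later prefixes have unique partners on private names. Leftover replicated inputs on those names disappear by Lemma 1(1). So complete reducts come only from the intended moves.

*Data.* The two equivalent complete reducts have the forms
$$\nu Z(\lceil D_1\rceil\mid\vec n{=}\vec b),\qquad\nu Z'(\lceil D_1'\rceil\mid\vec n{=}\vec b'),$$
where $Z,Z'$ are the cells outside $A$.

Neither process has a guard of arity zero. Thus the context $\bar x().1\mid y().\bar\omega().1$ produces barb $\omega$ exactly when $x$ and $y$ are equated. It follows that $b_i=b_j$ iff $b_i'=b_j'$, and that for each public name $m$, $b_i=m$ iff $b_i'=m$. After renaming hidden cells we have $\vec b=\vec b'$.

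For each newly revealed cell, choose one $n_i$ equated to it and use that as its name. Restrict all the other $n_j$. This removes the equators and leaves the processes of the two successor states, which are therefore equivalent.

*Catching code on an instant name.* By Lemma 2, a complete reduct on the right consists of its heap and a precursor of some reduct of a caught body. Replace the precursor by its compiled command. The game allows exactly this response.

*Opening code.* The successor states $S_1,S_1'$ are uniquely determined by $e$ and $\vec n$. The complete reducts are the reducts of $P(S_1)$ and of $P(S_1')$, respectively. Each of these two processes is therefore equivalent to a reduct of the other. Lemma 1(4) gives $P(S_1)\simeq P(S_1')$.

*Catching code on a single name.* Here $\bar w_a={?}\rho$ with $\rho$ nonempty. First use $T(?,a)$, with one fresh name $v$ in place of $\vec n$. We obtain equivalent processes without reductions. Each has selected a use of $a$ and is waiting to run the protocol $\rho$ on $v$. The successor states are now determined, so the argument for opening code applies with $T(\rho,v)$. ∎

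### 5.2 Sealing

Two facts follow by induction on plays.

**Replay.** A play from $(D,A,X)$ can also be played from $(DK,A_1,X)$ whenever $A\subseteq A_1$, after renaming the names that the play creates. Indeed, cells never change, and revealing a cell disables no step or move.

**Locality.** Suppose $D$ and $X$ do not mention $\operatorname{dom}K$. Consider a play from $(DK,A_1,X)$ that opens only cells belonging to $D$ or appearing in its own earlier labels. This play never mentions $\operatorname{dom}K$, and is also a play from $(D,A_1\cap\operatorname{dom}D,X)$. Indeed, each name it encounters is fresh or comes from $X$, from $D$, or from a cell that it has itself allocated.

**Lemma 6 (dropping cells).** Suppose $(DK,A_1,X)\sim(D'K',A_1,X')$, where $D,X$ do not mention $\operatorname{dom}K$ and $D',X'$ do not mention $\operatorname{dom}K'$. If
$$A_1\cap\operatorname{dom}D=A_1\cap\operatorname{dom}D'=B,$$
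then $(D,B,X)\sim(D',B,X')$.

*Proof.* A move of the smaller left state is a move of the larger one, by replay. Its answer is a move of the smaller right state, by locality. The common label avoids $\operatorname{dom}K\cup\operatorname{dom}K'$, so the hypotheses persist. These pairs of smaller states therefore form a bisimulation. ∎

A hidden cell of a state *escapes* if some play from that state reveals it. A state is *sealed* if none of its hidden cells escapes.

**Lemma 7 (sealing).** Let $(D,A,-)\sim(D',A,-)$, and let $E,E'$ be their sets of escaping cells. After renaming hidden cells, we have $E=E'$ and
$$(D,A\cup E,-)\sim(D',A\cup E,-).$$
Both of these states are sealed.

*Proof.* Each cell of the finite set $E$ is revealed by a play ending in an idle state. By replay, these plays can be concatenated. Play the concatenation on the left and let the right answer. Then reveal all of $E'$ on the right in the same way, and let the left answer. This gives two plays with the same labels, ending in
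$$(DK,A_1,-)\sim(D'K',A_1,-),$$
where $A_1\cap\operatorname{dom}D=A\cup E$ and $A_1\cap\operatorname{dom}D'=A\cup E'$.

Take $e\in E$. Since $e\in A_1$, it names a cell of $D'$ or of $K'$. We rule out $K'$.

Replay the entire left play from $(DK,A_1,-)$, choosing new names for everything it creates. The name $e$ occurs in its labels again, because $e$ belongs to $D$. This replay opens only cells of $A$ and cells appearing in its own earlier labels. The answer on the right has the same labels, so it has the same property. By locality, that answer never mentions $\operatorname{dom}K'$. Hence $e\in\operatorname{dom}D'$, and so $e\in E'$.

By symmetry $E=E'$. Lemma 6 now removes $K$ and $K'$.

Finally, suppose a play from $(D,A\cup E,-)$ revealed another cell of $D$. By replay it could be appended to the left play constructed above. That cell would then belong to $E$, a contradiction. The right state is sealed for the same reason. ∎

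### 5.3 Proof of Theorem 1

Let $R$ consist of the positions $(D,X;D',X')$ such that, with $A=\operatorname{dom}D\cap\operatorname{dom}D'$, the states $(D,A,X)$ and $(D',A,X')$ are sealed and $\sim$-related. We show that $R$ is a sharing bisimulation.

Open, enter and catch leave the global heap unchanged, so they preserve sealedness. Enter gives clause 1. Catch gives the single and instant cases of clause 3.

For clause 2, read both offers. The labels agree, and by sealedness they contain no hidden cell of $D$ or $D'$. So the offers can be written $H;\langle\vec b\rangle$ and $H';\langle\vec b\rangle$. Apply Lemma 7 to the resulting idle states, obtaining sealed states
$$(DH,A_2,-)\sim(D'H',A_2,-).$$
Since the original states were sealed, $A_2\setminus A$ lies in both $\operatorname{dom}H$ and $\operatorname{dom}H'$. Only bound names of the offers have therefore been renamed. Name the remaining cells of $H,H'$ apart. Opening each $e\in A_2\setminus A$ now shows $H\bowtie H'$.

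In the repeatable case of clause 3, catch gives related offers $H;r{:=}d;\langle r\rangle$ and $H';r{:=}d';\langle r\rangle$. Apply the argument for clause 2. It relates $d$ to $d'$, and $H(e)$ to $H'(e)$ for every other newly shared cell $e$. Nothing in these positions mentions $r$, so Lemma 6 removes that cell. Replay shows that the states remain sealed. This is the required clause.

Now suppose $\lceil c\rceil\simeq\lceil c'\rceil$. Lemma 5 gives $(\varnothing,\varnothing,c)\sim(\varnothing,\varnothing,c')$. These states have no hidden cells, so they are sealed, and $c\approx c'$. This proves (a)⇒(c). Proposition 4 gives (c)⇒(b), and (b)⇒(a) is immediate. ∎

## 6. Exactly five equivalences

*Proof of Theorem 2.* The command $[M]u$ depends only on handedness, and $\approx$ depends on the words only through their modes.

In both translations, every use of a variable carries a bare tuple $\langle\vec b\rangle$. This property is inherited by subexpressions and reducts. For such uses, all three cases of clause 3 amount to requiring equal tuples and $H\bowtie H'$. The mode of variables is therefore irrelevant.

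In call-by-value, every use of a continuation carries data, so its instant and single cases coincide. In call-by-name, the three modes of continuations are N1, N2 and N3. Hence pairs in the same row induce the same equivalence.

It remains to separate the rows. We prove equivalences using $\approx$, and inequivalences using the game and Lemma 5.

**Name versus value.** Let $\Omega=(\lambda x.xx)(\lambda x.xx)$. In call-by-name, $(\lambda x.y)\Omega$ and $y$ both reach $y*\langle u\rangle$, up to unused cells, so they are equivalent. In call-by-value, only the second permits a catch.

**V1 versus V2.** Let $I=\lambda x.x$ and $d=(x,v)\,v*\langle x\rangle$. Up to unused cells, $[II]u$ reduces privately to $f{:=}d;u*\langle f\rangle$, whereas $[I]u=u*(f{:=}d;\langle f\rangle)$.

In V1, clause 3 compares offers that are equal up to unused cells, so $II$ and $I$ are equivalent by Lemma 3(2). In V2, catch $u$ and open the handle twice. For $II$ this reveals the same cell twice. For $I$ it reveals two different cells.

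**N2 versus N3.** From now on, $\theta$ denotes an unused μ-variable. Consider
$$(\mu\alpha[\beta]\lambda x.\mu\theta[\alpha]x)\,y\qquad\text{and}\qquad\mu\alpha[\beta]\lambda x.\mu\theta[\alpha](xy).$$
With $H=\big(z{:=}(w)y*\langle w\rangle;\ v{:=}\langle z,u\rangle\big)$, their commands are
$$H;\beta*(x,k)\,x*\langle v\rangle\qquad\text{and}\qquad\beta*(x,k)\big(H;x*\langle v\rangle\big).$$
In N2, clause 3 compares identical offers. In N3, catch $\beta$ and use the handle twice, each time catching the fresh parameter $x$ and reading its continuation. The first command reveals the same continuation twice, and the second reveals two different ones.

**N1 versus N2 and N3.** Put
$$Q=\mu\theta[\alpha]\lambda x.\mu\theta[\alpha]\lambda y.\mu\theta[\alpha](yx),\qquad Q^+=\mu\theta[\alpha]\lambda x.Q,$$
$$M_X=(\mu\alpha[\alpha](gX))\,(\lambda p.\mu\alpha[\alpha]Q)\qquad(X=Q,Q^+),$$
where the displayed binders capture $\alpha$. Define commands
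$$q(a)=a*(x,k)\,q_1,\qquad q^+(a)=a*(x,k)\,q(a),$$
$$q_1=a*(y,l)\big(t{:=}(w)x*\langle w\rangle;\ s{:=}\langle t,a\rangle;\ y*\langle s\rangle\big).$$
Then $[M_Q]u$ is
$$z{:=}(w)\,w*(p,v)q(v);\quad a{:=}\langle z,u\rangle;\quad t_0{:=}(w)q(a);\quad s_0{:=}\langle t_0,a\rangle;\quad g*\langle s_0\rangle.$$
The command $[M_{Q^+}]u$ is the same, with $q^+(a)$ in the cell $t_0$. Over either heap,
$$q^+(a)\to q(a),\qquad q_1\to^3K;q(a),$$
where $K$ consists of the now unused cells $t,s$.

In N1, share all four cells. By Lemma 3(2), only $q^+(a)$ and $q(a)$ need comparing. A challenge from $q(a)$ is answered by the step $q^+(a)\to q(a)$. A challenge from $q^+(a)$ is answered by the first use in $q(a)$, reducing its body $q_1$ to $K;q(a)$ as the instant clause permits. Lemma 3(2) closes both cases, so the terms are equivalent.

In N2 and N3, play on $M_{Q^+}$. Reveal $s_0$, then $t_0$ and $a$. Open $t_0$, catch the first use of $a$, and enter its body with fresh parameters $(x,k)$, going through the handle if there is one. The resulting state does not mention $x$, so it can never catch $x$.

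The other side must select a use of $a$ in the run of $q(a)$, and cannot reduce its body as part of the move. That use is either $q(a)$ itself or an instance of $q_1$.

- In the first case, the body is $q_1$. Catch $a$, enter $(y,l)$, catch $y$, and open $s$ and then $t$. This leads to a catch of $x$.
- In the second case, the body immediately uses its first parameter, now named $x$.

In both cases the other side can catch $x$. The terms are therefore inequivalent. ∎

**Remark.** The substitution laws used in [1] describe execution, but they do not hold as equivalences of processes. In call-by-value, the function returned by $(\lambda f.\lambda x.f)I$ returns the same cell on each call, whereas $\lambda x.I$ returns a new one. In call-by-name, the argument passed to $g$ by $(\mu\alpha[\beta]\,g(\mu\theta[\alpha]g))\,y$ reveals the same continuation on each call. In the μ-reduct it reveals a new one. The next section removes this effect for call-by-value.

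## 7. Full abstraction for eager normal-form bisimilarity

Values are $V::=x\mid\lambda x.M$, and *programs* are expressions $[\alpha]M$. Arguments are evaluated first, as in [1]. Evaluation contexts and reductions are
$$\mathcal E::=[\alpha]\square\ \big|\ \mathcal E[M\,\square]\ \big|\ \mathcal E[\square\,V],$$
$$\mathcal E[(\lambda x.M)V]\to\mathcal E[M[V/x]],\qquad \mathcal E[\mu\alpha[\beta]M]\to([\beta]M)[\mathcal E/\alpha].$$
The last substitution replaces each $[\alpha]N$ by $\mathcal E[N]$.

*Eager normal-form bisimilarity*, following Lassen [14] and Støvring and Lassen [15] but without η, is the largest relation on programs such that related programs do one of the following:

- both diverge;
- reduce to $[\alpha]V$ and $[\alpha]V'$, with $V,V'$ matching;
- reduce to $\mathcal E[xV]$ and $\mathcal E'[xV']$, with $V,V'$ matching and $\mathcal E[y],\mathcal E'[y]$ related for fresh $y$.

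Two values *match* if they are the same variable, or are $\lambda x.M$ and $\lambda x.M'$ with $[k]M,[k]M'$ related for fresh $k$. Terms $M,N$ are compared as $[u]M,[u]N$ with $u$ fresh.

Keep the sorts of a right-handed pair. We pass every argument, result and continuation through a fresh forwarder, extending Milner's treatment of variables [2]. Define
$$\begin{aligned}
W(x,u)&=u*(f{:=}\mathsf{Fwd}(x);\langle f\rangle),\\
W(\lambda x.M,u)&=u*(f{:=}\mathsf{Lam}(x.M);\langle f\rangle),\\
W(MN,u)&=z{:=}\mathsf{Arg}(M,u);W(N,z),\\
W(\mu\alpha[\beta]M,u)&=W(M,\beta)[u/\alpha],
\end{aligned}$$
using five forms of offer:
$$\begin{aligned}
\mathsf{Fwd}(x)&=(y,k)\,x*\langle y,k\rangle,\\
\mathsf{Lam}(x.M)&=(x,v)\,W(M,v),\\
\mathsf{Ret}(u)&=(y)\,W(y,u),\\
\mathsf{Arg}(M,u)&=(x)\big(v{:=}\mathsf{Fun}(x,u);W(M,v)\big),\\
\mathsf{Fun}(x,u)&=(f)\big(x'{:=}\mathsf{Fwd}(x);u'{:=}\mathsf{Ret}(u);f*\langle x',u'\rangle\big).
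\end{aligned}$$
Theorem 3 asserts that $\lceil W(M,u)\rceil\simeq\lceil W(N,u)\rceil$ exactly when $M,N$ are eager normal-form bisimilar.

*Proof of Theorem 3.* We keep source terms as annotations on these expressions.

*Reading back.* In a heap of such cells, define the *reading* $\hat a$ of a name by induction on the order of allocation. Outside the heap, a variable reads as itself and a continuation $\alpha$ reads as $[\alpha]\square$. The five forms above read, in order, as
$$\hat x,\qquad\widehat{\lambda x.M},\qquad\hat u,\qquad\hat u[\hat M\,\square],\qquad\hat u[\square\,\hat x].$$
Here $\hat M$ substitutes readings for the free names of $M$. The command $W(M,u)$ reads as $\hat u[\hat M]$, and the call $f*\langle x',u'\rangle$ reads as $\hat u'[\hat f\,\hat x']$.

These commands evolve as follows. The first two transitions merely unfold definitions.

1. $W(MN,u)$ allocates $z$ and becomes $W(N,z)$.
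2. $W(\mu\alpha[\beta]M,u)$ becomes $W(M,\beta)[u/\alpha]$.
3. If $u$ is a cell, $W(V,u)$ allocates $f$ with reading $\hat V$. If $u$ holds $\mathsf{Ret}(u_0)$, it continues with $W(f,u_0)$. If $u$ holds $\mathsf{Arg}(M,u_0)$, it continues with $v{:=}\mathsf{Fun}(f,u_0);W(M,v)$. If $u$ holds $\mathsf{Fun}(x,u_0)$, it allocates $x',u'$ and calls $f$.
4. A call to a cell $\mathsf{Fwd}(g)$ becomes the same call to $g$.
5. A call to a cell $\mathsf{Lam}(x.M)$ becomes $W(M[x'/x],u')$.

Transitions 2 and 5 perform one source reduction on the reading. The others preserve the reading and cannot continue forever. Indeed, forwarding through $\mathsf{Ret}$ or $\mathsf{Fwd}$ passes to an older cell. The remaining transitions search a fixed program for its redex: they move from an application to its argument, from an evaluated argument to the function, and from an evaluated function to the call.

There are consequently three possibilities.

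- If the reading diverges, the run never uses a name outside the heap.
- If it reduces to $[\alpha]V$, the run reaches $\alpha*(f{:=}d;\langle f\rangle)$ with $\hat f=V$.
- If it reduces to $\mathcal E[xV]$, the run reaches $x*\langle x',u'\rangle$ with $\hat x'=V$ and $\hat u'=\mathcal E$.

The transmitted cells $f,x',u'$ are newly allocated, and no other cell of the five forms mentions them. By induction on plays, commands therefore never mention revealed cells. All steps are private, and the uses just listed are the only ones that can be caught.

Opening a transmitted cell has the following effects.

- Opening $u'$ on fresh $y$ gives a command reading $\mathcal E[y]$.
- Opening a cell that reads $\lambda x.M$, on fresh $(y,k)$, leads through forwarders to a command reading $[k]M[y/x]$.
- Opening a cell that reads a variable $x$, on fresh $(y,k)$, leads to $x*\langle y,k\rangle$.

The game distinguishes the last two cases. The third transmits the supplied names $y,k$, whereas the second diverges or transmits only new cells. It also distinguishes different variables, by the subject of the catch.

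*From processes to terms.* These observations show that the programs read from $\sim$-related states form an eager normal-form bisimulation. Lemma 5 gives the forward implication.

*From terms to processes.* Consider positions whose heaps consist of the five forms and whose shared cells are mentioned by no cell or command. Relate two commands if they reach, by private steps, commands with bisimilar readings, or if both reach the same use $x*\langle y,k\rangle$ with $x,y,k$ outside the heaps. Include the intervening pairs of offers.

At a return, share only $f$. At a call, share only $x'$ and $u'$. The first list above gives equal subjects and tuples. The second shows that the bodies of the newly shared cells are again related. This works in every mode, so we have a sharing bisimulation. Proposition 4 gives the converse implication. ∎

## 8. The ordinary π-calculus

The ordinary unsorted polyadic π-calculus, without sum or matching, is the fragment in which equators occur only in free outputs:
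$$\bar a\langle\vec b\rangle.p=\bar a(\vec y).(\vec y{=}\vec b\mid p).$$
This fragment is closed under reduction, up to $\equiv$. Define $\simeq_\pi$ as we defined $\simeq$, using only its processes and contexts. For the pair $(!,?!)$, both $[\![M]\!]u$ and $\lceil W(M,u)\rceil$ lie in the fragment.

**Proposition 8.** For this pair, Theorems 1 and 3 hold with $\simeq_\pi$ and π-calculus contexts.

*Proof.* On the fragment, $\simeq$ implies $\simeq_\pi$. It remains only to prove Lemma 5 with tests from the fragment. All sorts are instant, all cells hold code, and all uses carry data.

Replace $P(S)$ by
$$\nu A\Big(P(S)\mid\prod_i\,!\bar e_i\langle b_i\rangle.1\Big).$$
Here the $e_i$ are fresh, and the $b_i$ are public names that include all of $A$. Both sides use the same lists. Every test first fetches the names it needs from the channels $e_i$.

The test for opening a cell is then a free output of fresh names, and its analysis is unchanged. The test for a catch is an input. Instead of equating the received names with $\vec n$, it publishes them on further fresh channels $e_i$.

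The arity-zero test compares these names with each other and with all public names, exactly as before. The two received tuples therefore agree after renaming hidden cells. The resulting processes again have the displayed form, for the successor states. ∎
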